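# Traces of spaces with dominating mixed smoothness to linear subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\in(0,\infty)^d$, and let $V\subset\mathbb R^d$ be a linear subspace in arbitrary position. We determine when the Besov spaces $S^r_{p,q}B$, $p,q\in[1,\infty]$, and the Lizorkin–Triebel spaces $S^r_{p,q}F$, $p,q\in(1,\infty)$, have traces to $V$. The trace-space is identified with an explicit finite sum of spaces of flag type, all limiting cases included. This extends results of Triebel, Vybíral and Sickel from $d\le3$ to all dimensions and codimensions. For $\min_j r_j>1/p$ and $1<p<\infty$, we construct a bounded linear extension operator for Sobolev spaces, and we decide when Besov spaces admit one on the hyperplane $z_1+\dots+z_d=0$. If all $r_j$ are equal and $(p,q)\ne(2,2)$, this happens exactly when $d\le4$.

## 1. Introduction

Spaces with dominating mixed smoothness were introduced by Nikol'skii in the 1960s and are now basic in multivariate approximation. Their theory is presented in [1, 12, 13]. Unlike isotropic spaces, they are not invariant under rotations, so the trace problem depends on the position of the subspace. For coordinate subspaces the answer is classical: one deletes the corresponding components of the smoothness vector [1, 13].

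Oblique subspaces are much less understood. Triebel [15] studied the trace to the diagonal of $\mathbb R^2$, and Vybíral [17] continued this work. Vybíral and Sickel [18] treated oblique planes in $\mathbb R^3$, by the Fourier transform for $p=2$ and by atomic decompositions for general $p$. Under restrictions on the smoothness, they obtained a sum of three spaces as the trace-space. For $p=q=2$, the Fourier method gives a weighted $L_2$-description in any dimension (cf. [16]). Outside this Hilbert case, we know of no description for general subspaces when $d\ge4$.

Limiting exponents cause an additional difficulty. Burenkov and Gol'dman [2, 10] proved that the isotropic space $B^{(d-m)/p}_{p,1}(\mathbb R^d)$ has the trace-space $L_p(\mathbb R^m)$. As in Gagliardo's theorem for $W^1_1$ [9], the extension operator is nonlinear. Weighted and metric versions were obtained recently by Chikalov [3, 4]. For mixed smoothness, the single limiting exponent is replaced by a union of hyperplanes in the space of smoothness vectors.

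In this paper we solve the trace problem for all linear subspaces and all positive smoothness vectors. The ranges $p<1$, $q<1$ and $r_j\le0$ are not considered.

### 1.1. Main results

Fix an even function $\varphi\in C_0^\infty(\mathbb R)$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Put $\Phi_\nu(\lambda):=\varphi(2^{-\nu}\lambda)$ for integers $\nu\ge0$, $\Phi_\nu:=0$ for $\nu<0$, and $\varphi_\nu:=\Phi_\nu-\Phi_{\nu-1}$. For $k\in\mathbb N_0^d$, let $\Delta_k$ be the Fourier multiplier operator with symbol $\prod_j\varphi_{k_j}(\xi_j)$.

We always assume that $r\in(0,\infty)^d$ and that one of the following holds:

- $A=B$, $p,q\in[1,\infty]$, and $Y:=\ell_q(L_p)$;
- $A=F$, $p,q\in(1,\infty)$, and $Y:=L_p(\ell_q)$.

Write $\|\{f_k\}\|_r:=\|\{2^{r\cdot k}f_k\}\|_Y$. The space $\mathbb S:=S^r_{p,q}A(\mathbb R^d)$ consists of all $f\in L_p(\mathbb R^d)$ with $\|f\|_{\mathbb S}:=\|\{\Delta_kf\}\|_r<\infty$. The space $S^r_{p,2}F$ is the Sobolev space with the equivalent norm $\|\prod_j(1-\partial_j^2)^{r_j/2}f\|_p$.

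Let $V$ have dimension $m$, $1\le m<d$. We write $V=L(\mathbb R^m)$, where
$$Lx=(a_1\cdot x,\dots,a_d\cdot x)$$
and the vectors $a_j$ span $\mathbb R^m$. We call $g\in L_p(\mathbb R^m)$ the *trace* of $f\in L_p(\mathbb R^d)$, and write $g=\operatorname{Tr}f$, if
$$\operatorname*{ess\,lim}_{z\to0}\|f(L\cdot+z)-g\|_p=0 .$$
For $I\subset[d]:=\{1,\dots,d\}$, put $r(I):=\sum_{j\in I}r_j$ and
$$W(I):=\operatorname{span}\{a_j:j\in I\},\qquad \operatorname{null}(I):=\#I-\dim W(I),\qquad \sigma(I):=r(I)-\frac{\operatorname{null}(I)}p .$$
Our first result is a criterion for the existence of traces.

**Theorem 1.1.** *Every $f\in\mathbb S$ has a trace if and only if, for all nonempty $I\subset[d]$,*
$$\sigma(I)>0\quad\text{if }q>1,\qquad\qquad \sigma(I)\ge0\quad\text{if }q=1. \tag{1.1}$$
*In this case $\operatorname{Tr}:\mathbb S\to L_p(\mathbb R^m)$ is bounded. If (1.1) fails, there is a sequence of Schwartz functions that tends to zero in $\mathbb S$ and whose members have the same nonzero restriction to $V$.*

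Under (1.1), the *trace-space* $\mathbb S|_V:=\operatorname{Tr}(\mathbb S)$ carries the quotient norm. An *extension operator* is a right inverse of $\operatorname{Tr}:\mathbb S\to\mathbb S|_V$.

**Problem 1.2.** Assume (1.1).

1. Describe the functions in $\mathbb S|_V$ and find an intrinsic equivalent norm.
2. Construct a bounded extension operator.
3. Decide whether this operator can be linear.

We answer the first two questions completely, and the third in the cases covered by Theorems 1.4 and 1.5.

A *chain* $\mathcal I$ is a sequence $I_0\subsetneq I_1\subsetneq\dots\subsetneq I_h=[d]$, $h\ge0$. For $i=1,\dots,h$, put
$$s_i:=\sigma(I_i)-\sigma(I_{i-1}),\qquad \rho_i(\eta):=\operatorname{dist}(\eta,W(I_{i-1})),\quad\eta\in\mathbb R^m .$$
Split $t\in\mathbb Z^h$ as $(t',t'')$, where $t'$ collects the $t_i$ with $\operatorname{null}(I_i)>\operatorname{null}(I_{i-1})$. For a family $\{g_t\}_{t\in\mathbb Z^h}$ of functions on $\mathbb R^m$, set
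$$\|\{g_t\}\|_{\mathcal I}:=\begin{cases}\big\|\{2^{s\cdot t}\|g_t\|_p\}\big\|_{\ell_q},&A=B,\\[1mm] \Big\|\Big(\sum_{t'}\big(\sum_{t''}|2^{s\cdot t}g_t|^q\big)^{p/q}\Big)^{1/p}\Big\|_p,&A=F.\end{cases}$$

We call $\mathcal I$ *admissible* in the following cases:

- $q>1$, $I_0=\emptyset$, and all $s_i\ge0$;
- $q=1$, $\sigma(I_0)=0$, and all $s_i>0$.

An index $i$ of an admissible chain is *critical* if $s_i=0$. By (1.1), the index $1$ is never critical. For a critical $i$, let $i^*$ be the largest noncritical index less than $i$.

For $t\in\mathbb Z^h$, define functions $\omega_{t,i}$ as follows. If $i$ is noncritical, then $\omega_{t,i}:=\varphi_{t_i}$. If $i$ is critical and $t_i\ge t_{i^*}$, then $\omega_{t,i}:=0$. In the remaining case, let $N_i$ be the power of $2$ with $N_i\le t_{i^*}-t_i<2N_i$, and put
$$\omega_{t,i}:=N_i^{-1}\big(\Phi_{t_{i^*}+2-N_i}-\Phi_{t_{i^*}+2-2N_i}\big).$$
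Let $P_t$ be the multiplier operator with symbol $\omega_t(\eta):=\prod_i\omega_{t,i}(\rho_i(\eta))$. The space $X(\mathcal I)$ consists of all $g\in L_p(\mathbb R^m)$ with
$$\|g\|_{X(\mathcal I)}:=\|\{P_tg\}\|_{\mathcal I}<\infty .$$
For $h=0$ this is $L_p(\mathbb R^m)$. Without critical indices, $X(\mathcal I)$ is a space of flag type (cf. [19]). Critical indices produce logarithmic weights and long blocks of dyadic frequencies, similar to those in [6].

Sums of normed spaces are given the usual infimum norm. Our principal result is the following.

**Theorem 1.3.** *Assume (1.1). Then, with equivalence of norms,*
$$\mathbb S|_V=\sum_{\mathcal I\ \mathrm{admissible}}X(\mathcal I),$$
*and there is a bounded, in general nonlinear, extension operator.*

For large smoothness the answer simplifies. Call $J\subset[d]$ a *basis* if $\{a_j\}_{j\in J}$ is a basis of $\mathbb R^m$, and write $\eta=\sum_{j\in J}\eta^J_ja_j$. Let $X_J$ be the space of functions $x\mapsto u((a_j\cdot x)_{j\in J})$, where $u\in S^{(r_j)_{j\in J}}_{p,q}A(\mathbb R^J)$, with the norm of $u$. Put
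$$\mu_J(\eta):=\prod_{j\in J}(1+|\eta_j^J|^2)^{r_j/2},\qquad \mu:=\Big(\sum_J\mu_J^{-1}\Big)^{-1}.$$

**Theorem 1.4.** *Let $\min_jr_j>1/p$. Then $\mathbb S|_V=\sum_JX_J$. In the Sobolev case $A=F$, $q=2$, the norm of $\mathbb S|_V$ is equivalent to $\|\mu(D)g\|_p$, and there is a bounded linear extension operator.*

For Besov spaces, linearity fails for two different reasons. The first is the phenomenon known from [2, 4]. The second occurs far from all limiting exponents.

**Theorem 1.5.** *Let $A=B$.*

1. *Let $q=1$, assume (1.1), and suppose that $\sigma(I)=0$ for some $I$ with $W(I)\ne\{0\}$. Then there is no bounded linear extension operator.*
2. *Let $V=\{z:z_1+\dots+z_d=0\}$, $1<p<\infty$, $(p,q)\ne(2,2)$, and $r_1\ge\dots\ge r_d>1/p$. A bounded linear extension operator exists if and only if at least one of the following holds:*
$$\text{(a) } d\le3;\qquad\text{(b) } r_1\ge r_2+\dots+r_d;\qquad\text{(c) } d=4\text{ and }r_1=r_2 .$$

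### 1.2. Plan of the paper

- Section 2 contains notation and the basic estimates for functions with bounded spectrum.
- Section 3 proves Theorem 1.1.
- Sections 4 and 5 prove the two inclusions in Theorem 1.3.
- Section 6 proves Theorems 1.4 and 1.5.
- Section 7 computes the trace-space in several examples.

## 2. Preliminaries

The constants $c$, $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $L,r,p,q$ and the fixed auxiliary functions. The *spectrum* $\operatorname{spec}f$ is the support of $\hat f$. Families of functions are extended by zero outside their index sets.

### 2.1. Box families

The letter $M$ denotes a composition of finitely many Hardy–Littlewood maximal operators, each acting along a fixed subspace. A convolution along such a subspace with an $L_1$-normalized dilate of a Schwartz function is bounded on $L_p$ and is pointwise dominated by the corresponding maximal operator. By the Fefferman–Stein theorem [7], $M$ is bounded on $L_p(\ell_q)$ for $p,q\in(1,\infty)$. The same theorem holds with $\mathbb Z$ in place of $\mathbb R$.

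Put $R_k:=\prod_j[-2^{k_j},2^{k_j}]$. A *box family* is a family $\{f_k\}_{k\in\mathbb N_0^d}$ with $\operatorname{spec}f_k\subset cR_k$ and $\|\{f_k\}\|_r<\infty$. Since all $r_j>0$, the series $\sum f_k$ converges absolutely in $L_p$. The following fact is standard.

**Lemma 2.1.** *For every box family, $\|\sum f_k\|_{\mathbb S}\lesssim\|\{f_k\}\|_r$.*

*Proof.* We have $\Delta_kf_{k+e}=0$ unless all $e_j\ge-C$. Moreover, $\|\Delta_kf\|_p\lesssim\|f\|_p$ and $|\Delta_kf|\lesssim Mf$. Hence, for each $e$,
$$\|\{\Delta_kf_{k+e}\}_k\|_r\lesssim2^{-r\cdot e}\|\{f_k\}\|_r.$$
It remains to sum over $e$. ∎

### 2.2. Adapted coordinates

For a chain $\mathcal I$, put
$$\mathbb Z^h_\downarrow:=\{t\in\mathbb Z^h:t_1\ge\dots\ge t_h\ge0\},\qquad Z_t:=\{\eta:\rho_i(\eta)\le2^{t_i}\text{ for all }i\}.$$
An *$\mathcal I$-family* is a family $\{g_t\}_{t\in\mathbb Z^h_\downarrow}$ with $\operatorname{spec}g_t\subset cZ_t$ and $\|\{g_t\}\|_{\mathcal I}<\infty$. With $t_{h+1}:=0$, summation by parts gives
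$$s\cdot t=\sum_{i=1}^h\big(\sigma(I_i)-\sigma(I_0)\big)(t_i-t_{i+1}). \tag{2.1}$$

In the rest of this subsection $I_0=\emptyset$. Choose a basis $J$ such that $\{a_j\}_{j\in J\cap I_i}$ is a basis of $W(I_i)$ for every $i$, and put $K:=[d]\setminus J$. Then $\#(K\cap I_i)=\operatorname{null}(I_i)$.

Each point of $\mathbb R^d$ is uniquely written as $Lx+y$, with $x\in\mathbb R^m$ and $y\in\mathbb R^K\subset\mathbb R^d$. The frequency variables dual to $(x,y)$ are $(L^*\xi,\xi_K)$, where $L^*\xi=\sum_j\xi_ja_j$.

For $t\in\mathbb Z^h_\downarrow$, define $k=k(t)\in\mathbb N_0^d$ by $k_j:=t_i$ for $j\in I_i\setminus I_{i-1}$. Then
$$s\cdot t=r\cdot k-\frac1p\sum_{j\in K}k_j . \tag{2.2}$$

**Lemma 2.2.** *Let $k=k(t)$. Then $L^*R_k\subset CZ_t$. Conversely, if $L^*\xi\in cZ_t$ and $|\xi_j|\le c2^{k_j}$ for all $j\in K$, then $\xi\in CR_k$.*

*Proof.* For $j\notin I_{i-1}$ we have $k_j\le t_i$. Also $\rho_i(L^*\xi)\le\sum_{j\notin I_{i-1}}|\xi_j||a_j|$, which gives the first assertion.

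Modulo $W(I_{i-1})$, the vectors $a_j$, $j\in J\setminus I_{i-1}$, are linearly independent, and
$$\sum_{j\in J\setminus I_{i-1}}\xi_ja_j\equiv L^*\xi-\sum_{j\in K\setminus I_{i-1}}\xi_ja_j .$$
The right-hand side has quotient norm $O(2^{t_i})$. Thus $|\xi_j|\lesssim2^{t_i}$ for all $j\in J\setminus I_{i-1}$. ∎

Fix a Schwartz function $\psi$ on $\mathbb R$ with $\psi(0)=1$ and $\operatorname{spec}\psi\subset[-1,1]$. Set
$$\mathcal E_tg(Lx+y):=g(x)\prod_{j\in K}\psi(2^{k_j}y_j),\qquad k=k(t).$$
Then $(\mathcal E_tg)\circ L=g$.

**Lemma 2.3.**

1. *If $f\in L_p$ and $\operatorname{spec}f\subset cR_{k(t)}$, then $2^{s\cdot t}\sup_z\|f(L\cdot+z)\|_p\lesssim2^{r\cdot k(t)}\|f\|_p$.*
2. *If $\{f_k\}$ is a box family, then the functions $g_t:=f_{k(t)}\circ L$ form an $\mathcal I$-family, and $\|\{g_t\}\|_{\mathcal I}\lesssim\|\{f_k\}\|_r$.*
3. *If $\{g_t\}$ is an $\mathcal I$-family, then the functions $f_{k(t)}:=\mathcal E_tg_t$ form a box family, and $\|\{f_k\}\|_r\lesssim\|\{g_t\}\|_{\mathcal I}$.*

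*Proof.* The spectral inclusions follow from Lemma 2.2. If $\operatorname{spec}f\subset cR_k$, then, for a fixed Schwartz function $\Psi$,
$$f(Lx)=\int_{\mathbb R^K}f(Lx+y)\prod_{j\in K}2^{k_j}\Psi(2^{k_j}y_j)\,dy. \tag{2.3}$$
Hölder's inequality and (2.2), applied to the translates of $f$, give (1). They also give (2) for $A=B$. Assertion (3) for $A=B$ follows from (2.2) by direct integration.

Let $A=F$. We use disjoint subsets of the supporting boxes, as in [8]. Put
$$Q_t:=\prod_{j\in K}(2^{-k_j-1},2^{-k_j}].$$
This set depends only on $t'$, and different values of $t'$ give disjoint sets. Hence, by (2.2),
$$\|\{g_t\}\|_{\mathcal I}\approx\big\|\{2^{r\cdot k(t)}g_t(x)\chi_{Q_t}(y)\}\big\|_{L_p(\ell_q)} .$$
Let $M$ act in each of the variables $y_j$. In (2), formula (2.3) yields $|g_t(x)|\chi_{Q_t}(y)\lesssim Mf_{k(t)}(Lx+y)$. In (3), the decay of $\psi$ yields $|\mathcal E_tg_t|\lesssim M(g_t\chi_{Q_t})$. The Fefferman–Stein theorem completes the proof. ∎

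A chain with $h=d$ is called *maximal*. Every $k\in\mathbb N_0^d$ equals $k(\tau)$ for some maximal chain $\mathcal U$ and some $\tau\in\mathbb Z^d_\downarrow$: it suffices to arrange the $k_j$ in decreasing order. Choosing one such chain for each $k$, we obtain a partition $\mathbb N_0^d=\bigsqcup_{\mathcal U}\Gamma_{\mathcal U}$.

### 2.3. The flag decomposition

Assume (1.1), and let $\mathcal I$ be admissible with $h\ge1$. Put $\theta_i(\eta):=\log_2\max\{1,\rho_i(\eta)\}$, so that $\theta_1\ge\dots\ge\theta_h\ge0$. The definition of $\omega_{t,i}$ shows that on $\operatorname{supp}\omega_t$
$$\begin{aligned}&t_i\ge0,\quad|\theta_i-t_i|\le1&&\text{for noncritical }i,\\ &t_{i^*}+2-2N_i\le\theta_i\le t_{i^*}+3-N_i&&\text{for critical }i.\end{aligned} \tag{2.4}$$
Each factor of $P_t$ is a convolution along $W(I_{i-1})^\perp$, or multiplication by a constant if this subspace is trivial. Therefore, with products taken over the critical indices,
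$$\|P_tg\|_p\lesssim\prod N_i^{-1}\,\|g\|_p,\qquad |P_tg|\lesssim\prod N_i^{-1}\,Mg . \tag{2.5}$$

Let $\mathcal M$ be the composition of the discrete maximal operators on $\mathbb Z^h$ in the critical variables. It is the identity if there are none, in particular if $q=1$. Thus $\mathcal M$ is bounded on $\ell_q(\mathbb Z^h)$. Since all $r_j>0$, every critical variable is part of $t'$. So, for $A=F$, the operator $\mathcal M$ is also bounded on $\ell_p(\ell_q)$, where the outer norm is taken in $t'$.

**Lemma 2.4.** *Every $\mathcal I$-family is absolutely summable in $L_p$. If $g\in X(\mathcal I)$, then $g=\sum_tP_tg$, and this series converges absolutely in $L_p$.*

*Proof.* For $t\in\mathbb Z^h_\downarrow$ we have $s\cdot t\ge s_1t_1$ and $|t|\lesssim1+t_1$. By (2.4), the same inequalities hold whenever $\omega_t\not\equiv0$. Since $s_1>0$, both series converge absolutely.

Let $i$ be critical. Each power $N$ of $2$ equals $N_i$ for exactly $N$ values of $t_i$. Hence the sum of $\omega_{t,i}$ over $t_i$ telescopes to $\Phi_{t_{i^*}+1}$. Moreover, $\Phi_{t_{i^*}+1}(\rho_i)=1$ wherever $\varphi_{t_{i^*}}(\rho_{i^*})\ne0$, because $\rho_i\le\rho_{i^*}$.

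Summing first over the critical variables and then over the others, we obtain $\sum_{t:\,t_1\le\nu}\omega_t=\Phi_\nu(\rho_1)$. The corresponding operators tend to the identity in the sense of distributions as $\nu\to\infty$. ∎

## 3. Existence of traces

In this section we prove Theorem 1.1. Sufficiency is contained in the following statement, applied to $f_k=\Delta_kf$.

**Proposition 3.1.** *Assume (1.1), and let $\{f_k\}$ be a box family. Then $f=\sum f_k$ has the trace $\sum f_k\circ L$, and $\sum\|f_k\circ L\|_p\lesssim\|\{f_k\}\|_r$.*

*Proof.* Let $k=k(\tau)\in\Gamma_{\mathcal U}$. By (2.1) and (1.1), we have $s\cdot\tau\ge0$. If $q>1$, then even $s\cdot\tau\ge\varepsilon\max_jk_j$ for a fixed $\varepsilon>0$. In both cases Lemma 2.3(1) gives
$$\sum_k\sup_z\|f_k(L\cdot+z)\|_p\lesssim\|\{f_k\}\|_r .$$
By the same lemma and Bernstein's inequality, each map $z\mapsto f_k(L\cdot+z)$ is continuous with values in $L_p(\mathbb R^m)$. Hence so is their sum. By Fubini's theorem, this sum equals $f(L\cdot+z)$ for almost every $z$. ∎

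*Proof of necessity in Theorem 1.1.* Suppose that $I$ violates (1.1). Then $\operatorname{null}(I)>0$. Consider the chain $(\emptyset,I,[d])$, or the chain $(\emptyset,[d])$ if $I=[d]$. Fix a nonzero Schwartz function $g$ with spectrum in the unit ball.

For $N\in\mathbb N$, put $g_t:=g/N$ if $1\le t_1\le N$ and the remaining coordinate of $t$, if any, is zero. Put $g_t:=0$ otherwise. The Schwartz function $f^N:=\sum_t\mathcal E_tg_t$ satisfies $f^N\circ L=g$. Since $s_1=\sigma(I)$, Lemmas 2.1 and 2.3(3) give
$$\|f^N\|_{\mathbb S}\lesssim\begin{cases}N^{1/q-1},&A=B,\ q>1,\\ N^{-1},&A=B,\ q=1,\\ N^{1/p-1},&A=F.\end{cases}$$
Thus $f^N\to0$ in $\mathbb S$.

Suppose that every $f\in\mathbb S$ had a trace. Then $\operatorname{Tr}$ would be the pointwise limit of the bounded operators $f\mapsto(f*\delta_n)\circ L$, where $\delta_n$ are standard mollifiers. By the Banach–Steinhaus theorem it would be bounded, which contradicts $\operatorname{Tr}f^N=g$. ∎

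## 4. The direct trace theorem

From now on we assume (1.1). We first replace maximal chains by admissible ones, and then estimate the flag norm.

**Lemma 4.1.** *For each maximal chain $\mathcal U=(U_0,\dots,U_d)$ there is an admissible chain $\mathcal I$ with the following property. Every absolutely summable $\mathcal U$-family $\{g_\tau\}$ can be regrouped into an $\mathcal I$-family $\{G_t\}$ with the same sum and with $\|\{G_t\}\|_{\mathcal I}\lesssim\|\{g_\tau\}\|_{\mathcal U}$.*

*Proof.* *Step 1.* If $q>1$, call $l\in\{0,\dots,d\}$ *selected* when $\sigma(U_l)\le\sigma(U_{l'})$ for all $l'>l$. If $q=1$, require strict inequalities instead. Let $l_0<\dots<l_h=d$ be the selected indices, and put $I_i:=U_{l_i}$. By (1.1), $l_0=0$ if $q>1$, and $\sigma(I_0)=0$ if $q=1$. Thus $\mathcal I$ is admissible.

Let $l_{i-1}<l<l_i$. The last minimizer of $\sigma(U_{l'})$ over $l'\ge l$ is selected, so it is at least $l_i$. Consequently, $\sigma(U_l)\ge\sigma(I_i)$. If $q>1$, this inequality is strict, since otherwise $l$ would be selected.

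*Step 2.* To $\tau\in\mathbb Z^d_\downarrow$ we assign $t\in\mathbb Z^h_\downarrow$ by $t_i:=\tau_{l_{i-1}+1}$. The set $Z_\tau$ of the chain $\mathcal U$ is contained in the set $Z_t$ of the chain $\mathcal I$. Let $G_t$ be the sum of all $g_\tau$ assigned to $t$. Denote the increments of $\sigma$ along $\mathcal U$ by $\bar s$. We have
$$\sum_{l_{i-1}<l\le l_i}(\tau_l-\tau_{l+1})=t_i-t_{i+1}.$$
Hence (2.1), (1.1) and Step 1 give $\bar s\cdot\tau\ge s\cdot t$. For $q=1$, the triangle inequality finishes the proof.

*Step 3.* Let $q>1$, and let $e$ be the vector of the differences $\tau_l-\tau_{l+1}\ge0$ over the nonselected $l$. The pair $(t,e)$ determines $\tau$. The strict inequalities of Step 1 give
$$\bar s\cdot\tau\ge s\cdot t+\varepsilon|e|$$
for a fixed $\varepsilon>0$.

Fix $e$. Then $\tau_l-t_i$ is constant for $l_{i-1}<l\le l_i$. The nullity increases from $I_{i-1}$ to $I_i$ exactly when it increases at one of these steps of $\mathcal U$. So two indices $\tau$ with this $e$ have the same part $\tau'$ exactly when they have the same part $t'$. For both $A=B$ and $A=F$, it follows that
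$$\|\{g_{\tau(t,e)}\}_t\|_{\mathcal I}\le2^{-\varepsilon|e|}\|\{g_\tau\}\|_{\mathcal U}.$$
Summation over $e$ completes the proof. ∎

**Lemma 4.2.** *If $\mathcal I$ is admissible and $\{G_\tau\}$ is an $\mathcal I$-family, then $\|\sum G_\tau\|_{X(\mathcal I)}\lesssim\|\{G_\tau\}\|_{\mathcal I}$.*

*Proof.* The case $h=0$ is trivial. Let $h\ge1$ and put $g:=\sum G_\tau$. Suppose that $P_tG_\tau\ne0$. Then some point of $\operatorname{supp}\omega_t$ satisfies $\theta_i\le\tau_i+C$ for all $i$.

Put $e_i:=\tau_i-t_i$ for noncritical $i$, and $e_i:=0$ for critical $i$. By (2.4), all $e_i\ge-C$. For critical $i$, (2.4) and the monotonicity of $\tau$ give
$$t_i-N_i-C\le\tau_i\le\tau_{i^*}\le t_i+2N_i+e_{i^*}.$$
Hence $|\tau_i-t_i|\lesssim(1+|e|)N_i$. Note also that $s\cdot\tau=s\cdot t+s\cdot e$.

For $A=F$, fix $x$ and put $\alpha(\tau):=2^{s\cdot\tau}MG_\tau(x)$. We apply (2.5) and sum first over the critical coordinates of $\tau$. This yields
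$$2^{s\cdot t}|P_tg(x)|\lesssim\sum_e2^{-s\cdot e}(1+|e|)^h\,\mathcal M\alpha(t+e).$$
For $A=B$, the same bound holds for $2^{s\cdot t}\|P_tg\|_p$, with $\alpha(\tau):=2^{s\cdot\tau}\|G_\tau\|_p$.

The coefficients are summable in $e$, because $s_i>0$ and $e_i\ge-C$ for noncritical $i$. The assertion now follows from the translation invariance of the sequence norms and the boundedness of $\mathcal M$ and $M$. ∎

**Proposition 4.3.** *The operator $\operatorname{Tr}$ maps $\mathbb S$ boundedly into $\sum_{\mathcal I}X(\mathcal I)$.*

*Proof.* By Proposition 3.1,
$$\operatorname{Tr}f=\sum_{\mathcal U}T_{\mathcal U}f,\qquad T_{\mathcal U}f:=\sum_{k\in\Gamma_{\mathcal U}}(\Delta_kf)\circ L . \tag{4.1}$$
By Lemma 2.3(2), the terms of $T_{\mathcal U}f$ form a $\mathcal U$-family of norm $\lesssim\|f\|_{\mathbb S}$. Apply Lemmas 4.1 and 4.2. ∎

## 5. The inverse trace theorem

### 5.1. Extension families

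The functions $P_tg$ need not form an $\mathcal I$-family, because the critical coordinates of $t$ may be negative or out of order. We first correct this.

**Lemma 5.1.** *Let $\mathcal I$ be admissible. Every $g\in X(\mathcal I)$ is the sum of an $\mathcal I$-family $\{G_\tau\}$ with $\|\{G_\tau\}\|_{\mathcal I}\lesssim\|g\|_{X(\mathcal I)}$.*

*Proof.* We may assume that $h\ge1$. Only indices $t$ with $\omega_t\not\equiv0$ are considered.

*Step 1.* For noncritical $i$, put $w_i:=t_i$. For critical $i$, put
$$u_i:=t_{i^*}-t_i,\qquad w_i:=t_{i^*}-\lfloor8^{i-h-1}u_i\rfloor\ge t_{i^*}-N_i .$$
By (2.4), $0\le\theta_i\le w_i+3$ on $\operatorname{supp}\omega_t$ for every $i$. We claim that $w_{i+1}\le w_i+4$.

- If $i+1$ is noncritical, then $w_{i+1}\le\theta_{i+1}+1\le\theta_i+1\le w_i+4$.
- If $i+1$ is critical and $i$ is not, then $w_{i+1}\le t_i=w_i$.
- If both are critical, then $(i+1)^*=i^*$. The inequality $\theta_{i+1}\le\theta_i$ and (2.4) give $N_i\le2N_{i+1}+1\le3N_{i+1}$. Hence $u_i\le6u_{i+1}$, and so $w_{i+1}\le w_i$.

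Define $\tilde t\in\mathbb Z^h_\downarrow$ by $\tilde t_i:=\max\{0,w_i,\dots,w_h\}$. Then $0\le\tilde t_i-w_i\le4h$ and $\operatorname{supp}\omega_t\subset8Z_{\tilde t}$.

The vector $\tilde t$ determines $w$ up to $O(1)$, and therefore it determines $t$ up to $O(1)$. So the map $t\mapsto\tilde t$ has bounded multiplicity. Put $G_\tau:=\sum_{t:\,\tilde t=\tau}P_tg$. By Lemma 2.4, $\sum G_\tau=g$.

*Step 2.* Put $\alpha(t):=2^{s\cdot t}|P_tg(x)|$ for $A=F$, and $\alpha(t):=2^{s\cdot t}\|P_tg\|_p$ for $A=B$. The value $\alpha(t)$ does not change when each critical coordinate $t_i$ runs through the $N_i$ integers that give the same $N_i$. These integers lie within distance $CN_i$ of $\tilde t_i$. The noncritical coordinates of $t$ and $\tilde t$ differ by $O(1)$. Consequently,
$$2^{s\cdot\tilde t}\approx2^{s\cdot t},\qquad \alpha(t)\lesssim\sum_{|e|\le C}\mathcal M\alpha(\tilde t+e).$$
The bounded multiplicity of $t\mapsto\tilde t$ and the boundedness of $\mathcal M$ give the required estimate. ∎

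If $I_0\ne\emptyset$, the set $Z_t$ may be unbounded along $W(I_0)$. In these directions we choose a sparse sequence of scales that depends on the function. This device goes back to [9, 2]. We select the scales as in [3, Section 5], separately for each member of the family.

**Lemma 5.2.** *Let $A=B$ and $q=1$. Let $\mathcal I$ be any chain with $I_0\ne\emptyset$ and $\sigma(I_0)=0$, and put $\mathcal I':=(\emptyset,I_0,\dots,I_h)$. For every $\mathcal I$-family $\{G_t\}$ there is an $\mathcal I'$-family $\{g_{(\nu,t)}\}$ such that*
$$\sum_\nu g_{(\nu,t)}=G_t,\qquad\|\{g_{(\nu,t)}\}\|_{\mathcal I'}\le5\|\{G_t\}\|_{\mathcal I}.$$

*Proof.* Since $\sigma(I_0)=0<r(I_0)$, we have $p<\infty$. Thus $\Phi_\nu(|D|)G_t\to G_t$ in $L_p$. For each $t$, choose nonnegative integers $\nu_0<\nu_1<\dots$, not less than any coordinate of $t$, such that
$$\|G_t-\Phi_{\nu_l}(|D|)G_t\|_p\le2^{-l}\|G_t\|_p .$$
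Put $g_{(\nu_0,t)}:=\Phi_{\nu_0}(|D|)G_t$ and $g_{(\nu_l,t)}:=(\Phi_{\nu_l}-\Phi_{\nu_{l-1}})(|D|)G_t$ for $l\ge1$. All other members are zero.

The spectrum of $g_{(\nu,t)}$ lies in $cZ_t\cap\{|\eta|\le2^{\nu+1}\}$, as required. Moreover, $\sum_\nu\|g_{(\nu,t)}\|_p\le5\|G_t\|_p$. The increments of $\sigma$ along $\mathcal I'$ are $(0,s)$, so the weights do not depend on $\nu$. ∎

### 5.2. Extension operator

*Proof of Theorem 1.3.* One inclusion is Proposition 4.3. For the other, let $g\in\sum_{\mathcal I}X(\mathcal I)$. Choose a decomposition $g=\sum g^{\mathcal I}$ in which the sum of the norms is at most twice the norm of $g$.

Apply Lemma 5.1 to each $g^{\mathcal I}$, and then apply Lemma 5.2 if $I_0\ne\emptyset$. This represents $g^{\mathcal I}$ as the sum of a family $\{g_t\}$ associated with a chain that starts at $\emptyset$. The norm of this family is $\lesssim\|g^{\mathcal I}\|_{X(\mathcal I)}$.

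Put $f^{\mathcal I}:=\sum_t\mathcal E_tg_t$. Lemmas 2.3(3) and 2.1 give $\|f^{\mathcal I}\|_{\mathbb S}\lesssim\|g^{\mathcal I}\|_{X(\mathcal I)}$. Proposition 3.1 gives $\operatorname{Tr}f^{\mathcal I}=g^{\mathcal I}$. Hence $\operatorname{Ext}g:=\sum_{\mathcal I}f^{\mathcal I}$ is a bounded extension operator. ∎

## 6. Linear extension operators

### 6.1. Large smoothness

If $\min_jr_j>1/p$, then (1.1) holds.

**Lemma 6.1.** *Let $\min_jr_j>1/p$. There are bounded linear operators $T_J:\mathbb S\to X_J$ and $E_J:X_J\to\mathbb S$ such that $\sum_JT_J=\operatorname{Tr}$ and $\operatorname{Tr}E_Jg=g$.*

*Proof.* Let $\mathcal U$ be a maximal chain, and let $J$, $K$ be as in Section 2.2. For $k\in\Gamma_{\mathcal U}$, put $g_k:=(\Delta_kf)\circ L$. By Lemma 2.2, applied with $\xi_K=0$, we have $|\eta^J_j|\lesssim2^{k_j}$ on $\operatorname{spec}g_k$ for all $j\in J$.

Fix $\kappa\in\mathbb N_0^K$. Lemma 2.1 in $\mathbb R^J$, Lemma 2.3(2) and (2.2) give
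$$\Big\|\sum_{k\in\Gamma_{\mathcal U},\ k_K=\kappa}g_k\Big\|_{X_J}\lesssim2^{-\sum_{j\in K}(r_j-1/p)\kappa_j}\|f\|_{\mathbb S}.$$
Summing over $\kappa$, we see that the operator $T_{\mathcal U}$ of (4.1) is bounded into $X_J$. Let $T_J$ be the sum of the operators $T_{\mathcal U}$ whose chains have the basis $J$.

For any basis $J$, put $K:=[d]\setminus J$ and $E_Jg(Lx+y):=g(x)\prod_{j\in K}\psi(y_j)$. If $|\xi_j|\le1$ for all $j\in K$, then $\xi_j=(L^*\xi)^J_j+O(1)$ for $j\in J$. Hence $E_J$ maps the dyadic pieces of $g\in X_J$ to a box family, indexed by the $k$ with $k_K=0$, of norm $\lesssim\|g\|_{X_J}$. Apply Lemma 2.1 and Proposition 3.1. ∎

It follows that $\mathbb S|_V=\sum_JX_J$. It also follows that a bounded linear extension operator exists if and only if there are bounded linear operators
$$\Theta_J:\mathbb S|_V\to X_J\qquad\text{with}\qquad\sum_J\Theta_J=\operatorname{Id}. \tag{6.1}$$
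Indeed, one takes $\Theta_J=T_J\operatorname{Ext}$ in one direction and $\operatorname{Ext}=\sum_JE_J\Theta_J$ in the other.

*Proof of Theorem 1.4.* Only the Sobolev case remains. Here $\|g\|_{X_J}\approx\|\mu_J(D)g\|_p$.

Regard $\mu/\mu_J$ as a function of the variables $w=(\eta^{J'}_j)_{J',j}$, taken to be independent. It satisfies $|w^\alpha\partial^\alpha(\mu/\mu_J)|\le C_\alpha$ for all multi-indices $\alpha$. By the Marcinkiewicz theorem [14, Chapter IV], it is an $L_p$-multiplier. By de Leeuw's theorem [5], the restriction of a continuous $L_p$-multiplier to a linear subspace is again an $L_p$-multiplier. Thus $\Theta_J:=(\mu/\mu_J)(D)$ is bounded on $L_p(\mathbb R^m)$.

Consequently, $\|\mu(D)g\|_p\lesssim\|g\|_{X_J}$ for every $J$. Also $\|\Theta_Jg\|_{X_J}\approx\|\mu(D)g\|_p$ and $\sum_J\Theta_J=\operatorname{Id}$. This proves the norm equivalence and (6.1). ∎

### 6.2. The limiting case

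We write $\langle u,v\rangle:=\int u\bar v$. Fix a Schwartz function $\phi$ on $\mathbb R^m$ with spectrum in the unit ball and $\|\phi\|_2=1$.

*Proof of Theorem 1.5(1).* Here $p<\infty$. Let $\mathcal L$ be the closed subspace of $L_p(\mathbb R^m)$ consisting of the functions with spectrum in $\{\operatorname{dist}(\eta,W(I))\le1\}$. Each of them is a one-member family for the chain $(I,[d])$, or for the chain $([d])$ if $I=[d]$. By Lemma 5.2 and the construction in Section 5.2, $\mathcal L$ embeds continuously into $\mathbb S|_V$.

Take $v\in W(I)\setminus\{0\}$. The functions $g_n(x):=\phi(x)e^{inv\cdot x}$ tend weakly to zero in $\mathcal L$. If $\operatorname{Ext}$ is bounded and linear, then $f_n:=\operatorname{Ext}g_n$ tends weakly to zero in $\mathbb S$.

There are numbers $\kappa_n\to\infty$ such that $(\Delta_kf_n)\circ L$ and $g_n$ have disjoint spectra for $|k|<\kappa_n$. By Proposition 3.1,
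$$1=\langle\operatorname{Tr}f_n,g_n\rangle\lesssim\sum_{|k|\ge\kappa_n}2^{r\cdot k}\|\Delta_kf_n\|_p .$$
Passing to a subsequence, we find pairwise disjoint finite sets $\Lambda_n\subset\mathbb N_0^d$ over which these sums remain bounded below. For $k\in\Lambda_n$, choose a unit vector $u_k\in L_{p'}$ that norms $\Delta_kf_n$. Put $u_k:=0$ for all other $k$.

The operator $f\mapsto\{2^{r\cdot k}\langle\Delta_kf,u_k\rangle\}$ is bounded from $\mathbb S$ to $\ell_1$. It maps $f_n$ to a weakly null sequence whose norms are bounded below. This contradicts Schur's theorem that weak and norm convergence of sequences coincide in $\ell_1$. ∎

### 6.3. Hyperplanes

We now assume the hypotheses of Theorem 1.5(2). The only linear relation among the $a_j$ is $\sum a_j=0$. The bases are the sets $[d]\setminus\{j\}$; we denote the corresponding spaces and operators by $X_j$ and $\Theta_j$. In the $j$-th basis, the coordinates of $\eta=L^*\xi$ are $\xi_i-\xi_j$, $i\ne j$.

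Let $\ell_{ij}(\eta)$ be the least $\nu\in\mathbb N_0$ with $|\xi_i-\xi_j|\le2^\nu$. Put $\ell^j:=(\ell_{ij})_{i\in[d]}$ and $w_j:=r\cdot\ell^j$. The triangle inequality gives
$$\ell_{ik}\le\max\{\ell_{ij},\ell_{jk}\}+1 . \tag{6.2}$$
Let $\Pi^j_l$ be the multiplier operator with symbol $\chi_{\{\ell^j=l\}}$. By M. Riesz's theorem, sharp cutoffs may replace smooth ones in the Besov norm:
$$\|g\|_{X_j}\approx\big\|\{2^{r\cdot l}\|\Pi^j_lg\|_p\}_l\big\|_{\ell_q}. \tag{6.3}$$

A *cell* is a set on which all the $\ell_{ij}$ take prescribed values. Apply the Littlewood–Paley theorem [14, Chapter IV] in each of the variables $\xi_i-\xi_j$, with independent random signs. The multiple Khinchin inequality then gives
$$\|g\|_p\approx\Big\|\Big(\sum_{\Omega\ \mathrm{cell}}|\chi_\Omega(D)g|^2\Big)^{1/2}\Big\|_p .$$
Hence the characteristic functions of arbitrary unions of cells are uniformly bounded $L_p$-multipliers.

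**Proposition 6.2.** *Each of the conditions (a), (b), (c) implies (6.1).*

*Proof.* *Step 1.* In case (b), put $j(\eta):=1$. Otherwise, let $j(\eta)$ be the first index that minimizes $w_j(\eta)$. Let $\Theta_j$ have the symbol $\chi_{\{j(\eta)=j\}}$. We must show that $\Theta_j:X_{j'}\to X_j$ is bounded for all $j'$. For $j'=j$ this is clear from (6.3).

Let $j'\ne j$. Call $(l,l')$ *linked* if $j(\eta)=j$, $\ell^j(\eta)=l$ and $\ell^{j'}(\eta)=l'$ for some $\eta$. For a linked pair, put $H:=l_{j'}=l'_j$ and
$$\delta:=r\cdot l'-r\cdot l=(r_j-r_{j'})H+\sum_{i\ne j,j'}r_i(l_i'-l_i). \tag{6.4}$$
Then
$$2^{r\cdot l}\|\Pi_l^j\Theta_jg\|_p\lesssim\sum_{l':\,(l,l')\text{ linked}}2^{-\delta}\,2^{r\cdot l'}\|\Pi^{j'}_{l'}g\|_p .$$
By Schur's test, it suffices to verify two facts. The first is that $\delta\ge-C$. The second is that, for $b\ge1$, each member of a linked pair with $\delta\le b$ determines the other up to an error $O(b)$. These facts bound the row and column sums by $C\sum_{b\ge1}b^d2^{-b}$.

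*Step 2.* In case (b), formula (6.4) gives $\delta\ge\sum_{i\ne1,j'}r_i(H+l_i'-l_i)$. By (6.2), every bracket is at least $-1$. Hence $\delta\ge-C$, and $\delta\le b$ forces $l_i=l_i'+H+O(b)$.

In the other cases $\delta\ge0$. If $d\le3$, the sum in (6.4) has at most one term, and the second fact follows at once.

*Step 3.* Consider case (c). We use only that $w_j$ and $w_{j'}$ exceed $\min_kw_k$ by at most $b$. By symmetry, it is therefore enough to recover $l'$ from $l$. In view of (6.4), it suffices to recover $l'_i$ for one of the two indices $i\notin\{j,j'\}$.

If $|l_i-H|\ge2$ for one of them, then (6.2) gives $l_i'=\max\{l_i,H\}+O(1)$.

Otherwise $w_j=(r([d])-r_j)H+O(1)$, and all the numbers $\ell_{ik}$ are at most $H+2$. Choose $k\in\{1,2\}\setminus\{j\}$. Since $r_k\ge r_j$,
$$\sum_{i\ne k}r_i\ell_{ik}=w_k\ge w_j-b\ge\sum_{i\ne k}r_iH-O(b).$$
Thus $\ell_{ik}=H+O(b)$ for all $i\ne k$. If $k=j'$, this recovers $l'$. If $k\ne j'$, it recovers $l'_k=\ell_{j'k}$. ∎

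For the converse we average over signs, a standard way of detecting uncomplemented subspaces (cf. [11]).

**Proposition 6.3.** *If none of (a), (b), (c) holds, then (6.1) is impossible.*

*Proof.* *Step 1.* We have $d\ge4$ and $r_1<r_2+\dots+r_d$. Put $I:=\{1\}$ if $r_1>r_2$. If $r_1=r_2$, then $d\ge5$, and we put $I:=\{1,d\}$. Let $I':=[d]\setminus I$ and $I'':=I'\setminus\{2,3\}$. In both cases $I''\ne\emptyset$ and
$$r_2<r(I)<r(I').$$
Hence there are $0<\alpha<\beta<1$ with $r_3\alpha+r(I'')\beta=r(I')-r(I)$.

Fix $N\in\mathbb N$ and $\lambda\in\mathbb R$. The constants below do not depend on them. Let $c_0$ be a large fixed integer, and let $H$ be an integer that is sufficiently large in terms of $N$ and $\lambda$. For $1\le n\le N$, put $\beta_n:=\lfloor\beta H\rfloor+c_0n$ and choose integers $\alpha_n$ with
$$r_3\alpha_n+r(I'')\beta_n=(r(I')-r(I))H+\lambda+O(1).$$
Then $\alpha_n$, $\beta_n-\alpha_n$ and $H-\beta_n$ are all large and positive. Define $\eta_n:=L^*\xi$, where
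$$\xi_2=0,\qquad\xi_3=2^{\alpha_n},\qquad\xi_i=i\,2^{\beta_n}\ \ (i\in I''),\qquad\xi_j=2^H\ \ (j\in I).$$

On the unit ball centered at $\eta_n$, the following equalities hold up to $O(1)$. We have $\ell_{23}=\alpha_n$, and $\ell_{ij}=\beta_n$ for all other pairs of distinct indices in $I'$. We have $\ell_{ij}=H$ for $i\in I'$, $j\in I$, and $\ell_{ij}=0$ for $i,j\in I$. Recall that $r_2$ is the largest of the $r_j$, $j\in I'$. Therefore:

- For $j\in I$, we have $w_j=r(I')H+O(1)$, and $\ell^j$ takes boundedly many values on the union of the $N$ balls.
- For $j\in I'$, we have $w_j\ge r(I')H+\lambda-O(1)$, with equality up to $O(1)$ for $j=2$. The vector $\ell^j$ takes boundedly many values on each ball. If $c_0$ is large, different balls give different values.

In particular, the balls are disjoint.

*Step 2.* Put $g_n(x):=\phi(x-x_n)e^{i\eta_n\cdot x}$ and $G:=\sum_n\varepsilon_ng_n$, where the $\varepsilon_n$ are independent random signs. The functions $g_n$ are orthonormal.

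If $p\ne q$, take the points $x_n$ far apart and put $\kappa:=p$. If $p=q$, take $x_n=0$ and put $\kappa:=2$. In both cases $\gamma:=1/q-1/\kappa\ne0$, and
$$\mathbb E\|G\|_p\lesssim N^{1/\kappa},\qquad\mathbb E\|G\|_{p'}\lesssim N^{1-1/\kappa}.$$
In the second case these bounds are Khinchin's inequality.

Put $\Lambda:=2^{r(I')H}$. By (6.3) and Step 1,
$$\|g_n\|_{X_1}\lesssim\Lambda,\qquad\|G\|_{X_1}\lesssim\Lambda\|G\|_p,\qquad\|g_n\|_{X_2}\lesssim2^\lambda\Lambda,\qquad\|G\|_{X_2}\lesssim2^\lambda\Lambda N^{1/q}.$$
For $u$ in the unit ball of $X_j$, the same facts and Hölder's inequality give
$$\begin{aligned}|\langle u,g_n\rangle|&\lesssim\Lambda^{-1},&|\langle u,G\rangle|&\lesssim\Lambda^{-1}\|G\|_{p'}&&(j\in I),\\ |\langle u,g_n\rangle|&\lesssim2^{-\lambda}\Lambda^{-1},&|\langle u,G\rangle|&\lesssim2^{-\lambda}\Lambda^{-1}N^{1-1/q}&&(j\in I').\end{aligned}$$

*Step 3.* Suppose that (6.1) holds, and allow the constants to depend on the norms of the $\Theta_j$. Put
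$$\zeta_j:=\frac1N\sum_n\langle\Theta_jg_n,g_n\rangle=\frac1N\,\mathbb E\langle\Theta_jG,G\rangle .$$
Then $\sum_j\zeta_j=1$. We estimate both expressions for $\zeta_j$. For $j\in I$ we bound the trace norm of the argument of $\Theta_j$ by its $X_2$-norm, and for $j\in I'$ by its $X_1$-norm. This gives
$$|\zeta_j|\lesssim2^\lambda\min\{1,N^\gamma\}\quad(j\in I),\qquad|\zeta_j|\lesssim2^{-\lambda}\min\{1,N^{-\gamma}\}\quad(j\in I').$$
Choose $\lambda$ with $2^\lambda=N^{-\gamma/2}$. Then $|\zeta_j|\lesssim N^{-|\gamma|/2}$ for every $j$, which is impossible for large $N$. ∎

Propositions 6.2 and 6.3 prove Theorem 1.5(2).

## 7. Examples

**Example 7.1.** Let $V$ be the diagonal of $\mathbb R^d$, so that $m=1$ and all $a_j=1$. For nonempty $I$ we have $\sigma(I)=r(I)-(\#I-1)/p$. Let $A=B$ and $q>1$, and suppose that $s:=\min_{I\ne\emptyset}\sigma(I)>0$. Let $b$ be the largest number of strict inclusions in a nested sequence of nonempty sets with $\sigma=s$.

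Every admissible chain has $\rho_i=0$ for $i\ge2$. Each critical index with $i^*=1$ therefore contributes the factor $(1+t_1)^{-(1-1/q)}$ to the weight. Theorem 1.3 gives
$$\|g\|_{\mathbb S|_V}\approx\big\|\{2^{s\nu}(1+\nu)^{-b(1-1/q)}\|\varphi_\nu(D)g\|_p\}_{\nu\ge0}\big\|_{\ell_q}.$$
For $d=2$ one has $s=\min\{r_1,r_2,r_1+r_2-1/p\}$. This is the setting of [15, 17].

**Example 7.2.** Let $V=\{z_1+\dots+z_d=0\}$, $r_1=\dots=r_d=\varrho$, $p<\infty$ and $q>1$. Then $\sigma(I)=\varrho\,\#I$ for $I\ne[d]$, and $\sigma([d])=d\varrho-1/p$. Traces exist exactly when $\varrho>1/(dp)$. A nonempty proper subset $I$ belongs to an admissible chain exactly when $(d-\#I)\varrho\ge1/p$.

For $1/(dp)<\varrho<1/((d-1)p)$, the trace-space is therefore isotropic. It is $B^{d\varrho-1/p}_{p,q}(\mathbb R^{d-1})$ for $A=B$, and $B^{d\varrho-1/p}_{p,p}(\mathbb R^{d-1})$ for $A=F$. New flag spaces enter the sum at each of the values $\varrho=1/(lp)$, $l=d-1,\dots,1$. For $\varrho>1/p$, the trace-space is a sum of $d$ spaces of mixed smoothness, as found in [18] for $d=3$.

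**Example 7.3.** Let $V$ be arbitrary, $q=1$ and $p<\infty$. Suppose that $pr$ is a convex combination of the indicator vectors of the sets $[d]\setminus J$, where $J$ runs over the bases. We have $\#(I\setminus J)\ge\operatorname{null}(I)$, with equality for $I=[d]$. Hence $\sigma\ge0$ and $\sigma([d])=0$. The only admissible chain has $h=0$, and so
$$S^r_{p,1}B(\mathbb R^d)\big|_V=L_p(\mathbb R^m).$$
By Theorem 1.5(1), there is no bounded linear extension operator. Thus the Burenkov–Gol'dman phenomenon occurs for all positive vectors of a polytope. For the hyperplane of Example 7.2, this polytope is the simplex $r_1+\dots+r_d=1/p$.
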